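\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\En}{\mathrm{En}}
\newcommand{\Mh}{\cM_{\En,h}}
\newcommand{\Mhat}{\widehat{\cM}^a_{\En,h}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Orth}{O}
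\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\ord}{ord}
\newcommand{\tO}{\widetilde{\mathrm O}^+(N)}

\begin{document}

\title{The Kodaira dimension of moduli spaces\\ of polarized Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

Let $h$ be a primitive vector of positive square in the Enriques lattice $E=U\oplus E_8(-1)$. Gritsenko and Hulek \cite{GH} showed that Enriques surfaces with a numerical polarization of type $h$ are parametrized by an open subset of a $10$-dimensional orthogonal modular variety $\Mh$. The moduli space $\Mhat$ of polarized Enriques surfaces is a double cover of this open set, and it is irreducible by Knutsen \cite{Kn}. In this paper we study the Kodaira dimension $\kappa$ of these spaces.

The variety $\Mh$ depends only on the root system $R$ of $h^\perp$, and the groups which occur fall into $87$ conjugacy classes \cite{DH}. We determine $\kappa$ for all but four of them. We say that $R$ \emph{contains} $R'$ if the Dynkin diagram of $R'$ is a full subdiagram of that of $R$.

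\begin{theorem}\label{theo:main}
Let $\cM$ be either $\Mh$ or $\Mhat$.
\begin{itemize}
\item[\rm(i)] If $R$ is contained in $2A_2+A_1$ or in $A_2+4A_1$, then $\cM$ is of general type.
\item[\rm(ii)] If $R=A_3+R'$ and all summands of $R'$ are of type $A_1$ or $A_2$, then
\[
\begin{array}{c|ccccc}
R' & \emptyset & A_1 & 2A_1 & 3A_1 & R'\text{ containing }A_2\\ \hline
\kappa(\cM) & 4 & 4 & 2 & 1 & 0
\end{array}
\]
\item[\rm(iii)] If $R$ contains $D_4$, then $\cM$ is unirational. If $R$ contains $A_4$ or $2A_3$, then $\kappa(\cM)=-\infty$.
\item[\rm(iv)] The only other root systems which occur are $2A_2+2A_1$, $2A_2+3A_1$, $3A_2$ and $3A_2+A_1$. For these $\kappa(\cM)\ge 2$.
\end{itemize}
\end{theorem}

We have not been able to find the exact value in the four cases (iv). By the tables of \cite{DH} they do not occur for $h^2<120$. The intermediate values in (ii) have a geometric explanation.

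\begin{theorem}\label{theo:iitaka}
If $R=A_3$, then the Iitaka fibration of $\cM$ is a dominant rational map to the moduli space of marked cubic surfaces. Its general fibre is dominated by $T\times T$, where $T$ is a normal projective threefold with trivial canonical class.
\end{theorem}

The problem of computing $\kappa$ is posed in Dolgachev's survey \cite[\S4]{Dol1}. It was proved in \cite{GH} that $\kappa(\Mh)=-\infty$ if $R$ has more than $48$ roots. Ciliberto, Dedieu, Galati and Knutsen \cite{CDGK} found many unirational and uniruled components, extending earlier results in small degree such as \cite{Cas}. The case $R=\emptyset$ of (i) is the moduli space of Enriques surfaces with a level-$2$ structure. That it is of general type was announced by Gritsenko, see \cite[\S2]{GH}, but we know of no published proof.

Our lower bounds come from reflective modular forms of weight $6$, which we construct in section \ref{sec:forms} from the forms of Borcherds \cite{Bor1} and Kond\=o \cite{Kon}. We use them in a variant of the low weight cusp form trick of \cite{GHS}. They also show that \cite[Theorem 5.1]{GH} is sharp (Corollary \ref{cor:sharp}). For the upper bounds we use, in section \ref{sec:nets}, the description of Enriques surfaces by two nets of conics due to Cossec and Verra. It identifies pluricanonical forms with invariants of six points in the plane. The weight $6$ forms become Coble covariants of cubic surfaces, whose relation to root systems is explained in \cite{CGL}. The proofs are completed in sections \ref{sec:intermediate} and \ref{sec:general}. We work over $\CC$.

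\section{Root systems and Heegner divisors}\label{sec:lattices}

Let $N=U\oplus E(2)$, with period domain $\cD_N$ and stable orthogonal group $\tO$. The discriminant group of $N$ is
\[
V=E/2E,\qquad q(x)=x^2/2 \bmod 2.
\]
It contains a set $V_1$ of $496$ vectors with $q=1$ and a set $V_0$ of $527$ non-zero vectors with $q=0$. Both $\Orth(E)$ and $\Orth^+(N)$ surject onto $\Orth(V)$.

The reflective vectors of $N$ are the $-2$-vectors and the $-4$-vectors $l$ with $l/2\in N^\vee$. The former define a divisor $\cH_{-2}\subset\cD_N$. For $s\in V_1$ we denote by $\cH_s$ the union of the hyperplanes $l^\perp$ with $l^2=-4$ and $l/2\equiv s$. These form one $\tO$-orbit, and the reflection in $l$ induces the transvection in $s$ on $V$. For a group $\tO\subset\Gamma\subset\Orth^+(N)$ let $\cR(\Gamma)$ be the set of $s\in V_1$ whose transvection is induced by $\Gamma$. Then $\cD_N\to\Gamma\backslash\cD_N$ has ramification divisor
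\begin{equation}\label{equ:ram}
\cH_{-2}+\sum_{s\in\cR(\Gamma)}\cH_s.
\end{equation}
For all this see \cite[\S5]{GH}.

Up to sign, $\Orth(E)$ is the Coxeter group of the diagram $T_{2,3,7}$, see \cite[\S3]{DH}. Hence $R$ is given by a subdiagram of $T_{2,3,7}$, it spans a primitive sublattice, and the stabilizer of $h$ is the Weyl group $W(R)$. We have $\Mh=\Gamma_h^+\backslash\cD_N$, where $\Gamma_h^+$ is the preimage in $\Orth^+(N)$ of the image of $W(R)$ in $\Orth(V)$. By Witt's theorem the image $\bar R\subset V_1$ of $R$ is determined up to $\Orth(V)$ by the type of $R$. We may therefore write $\cM(R)=\Mh$. If $R$ contains $R'$, then $\cM(R')$ is a finite cover of $\cM(R)$.

An inspection of $T_{2,3,7}$ shows that a subdiagram which contains none of $A_4$, $D_4$, $2A_3$ is contained in $2A_2+3A_1$ or in $A_3+2A_2+A_1$. Thus the list in Theorem \ref{theo:main} is exhaustive.

\begin{lemma}\label{lem:lattice}
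{\rm(i)} If all summands of $R$ are of type $A$, then $\cR(\Gamma^+_h)=\bar R$.

{\rm(ii)} Each of the negative definite lattices $D_4$, $A_3$, $A_3+2A_1$, $A_3+3A_1$, $A_3+A_2$, $2A_3$ has a unique primitive embedding in $E$ up to $\Orth(E)$.
\end{lemma}
\begin{proof}
(i) The lattice $E$ surjects onto the weight lattice of $R$. So for a permutation $w\in W(R)$ the lattice $(w-1)E$ is the root lattice given by the cycles of $w$, which is primitive. Hence $w-1$ has the same rank on $V$ as on $E$.

(ii) We apply \cite[Theorem 1.14.4]{Nik}. The complement is indefinite. Its rank exceeds the length of the discriminant group by at least $2$, except for $A_3+3A_1$. There the group is a $2$-group of length $4$, and the form splits off $v(2)$, as the theorem requires.
\end{proof}

Since $\kappa(\Mhat)\ge\kappa(\Mh)$, we shall prove lower bounds for $\Mh$ and upper bounds for $\Mhat$.

\section{Reflective modular forms of weight 6}\label{sec:forms}

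By a modular form we mean one for $\tO$ with a character of finite order. By \cite[Lemma 5.4]{GH} there are forms $\Phi_4$ and $\Phi_{124}$ for $\Orth^+(N)$, of the indicated weights, with divisors $\cH_{-2}$ and $\sum_{s\in V_1}\cH_s$.

Let $\Pi\subset V$ be spanned by five independent, pairwise orthogonal vectors of $V_1$. Kond\=o \cite[\S4]{Kon} constructed a form $\Theta_\Pi$ of weight $4$ whose divisor is the sum of the sixteen $\cH_s$ with $s\in\Pi\cap V_1$. It is the form $\Phi_4$ of the overlattice $2U\oplus D_8(-1)$ of $N$ defined by $\ker(q|_\Pi)$.

\begin{lemma}\label{lem:products}
Let $c\colon V_1\to\ZZ$ be a function with $\sum_s c(s)=4k$, $k\in\ZZ$, and
\begin{equation}\label{equ:eigen}
\sum_{t\in V_1}(-1)^{(s,t)}c(t)=16\,c(s)\qquad\text{for all } s\in V_1 .
\end{equation}
Then there is a meromorphic modular form $\Theta_c$ of weight $k$ with divisor $\sum c(s)\cH_s$.
\end{lemma}
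\begin{proof}
The group $\Orth(V)$ acts on $V_1$ with rank $3$, so $\QQ^{V_1}$ is the sum of the constants and two irreducible modules. The solutions of (\ref{equ:eigen}) form a proper submodule. The characteristic functions of the sets $\Pi\cap V_1$ are solutions, and their span strictly contains the constants. Hence they span all solutions. Thus $\Theta_c$ is a root of a Laurent monomial in the $\Theta_\Pi$.
\end{proof}

The Baily--Borel boundary of $\Orth^+(N)\backslash\cD_N$ consists of two points and two curves \cite{Ste}. We call the point given by the summand $U$ of $N$ the \emph{first cusp}. Exactly one of the two curves passes through it. At this cusp we realize $\cD_N$ as a tube domain in $E\otimes\CC$, such that $E$ is the lattice of translations in $\Orth^+(N)$, and also in $\tO$. The components of $\cH_s$ through the cusp are given by $(\alpha,z)\in\ZZ$, where $\alpha\in E$ is a root with class $s$.

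Let $f\in V_0$, and lift it to a primitive isotropic vector $\tilde f$ in the closed positive cone of $E$. For a modular form $G=\sum a(\lambda)e^{2\pi i(\lambda,z)}$ we put
\[
\ord_f G=\min\{(\lambda,\tilde f)\mid a(\lambda)\neq0\}\in\QQ.
\]
This is the vanishing order along the boundary divisor belonging to $\tilde f$. All lifts are equivalent under $\tO$, so it depends only on $f$. For $s\in V_1$ we let $\ord_sG$ be the order along $\cH_s$. We thus have a valuation $\ord_v$ for every $v\in V\setminus\{0\}$.

\begin{lemma}\label{lem:orders}
{\rm(i)} For $f\in V_0$ we have $\ord_f\Theta_c=\frac18\sum_{s\perp f}c(s)$.

{\rm(ii)} Let $g_1,\dots,g_{10}\in V_0$ be pairwise non-orthogonal. Let $\Theta_{c_0},\dots,\Theta_{c_k}$ have the same positive weight, and assume $c_l(g_i+g_j)=0$ for all $l$ and all $i\ne j$. If the $k+1$ vectors $(\ord_{g_i}\Theta_{c_l})_i\in\QQ^{10}$ are affinely independent, then these forms are algebraically independent.
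\end{lemma}
\begin{proof}
By \cite[Theorem 1.2]{Bru} a power of $\Theta_c$ is a Borcherds product. Its Weyl chambers at the first cusp are cut out by the roots $\alpha\in E$ with $c(\alpha)\ne0$. Each chamber has a Weyl vector $\rho$, which is the unique exponent of $\Theta_c$ whose product with an interior point of the chamber is minimal \cite[Theorem 13.3]{Bor2}.

(i) The map $c\mapsto\ord_f\Theta_c$ is linear and invariant under the stabilizer of $f$, which has two orbits on $V_1$. So it equals $x\sum_{s\perp f}c(s)+y\sum_{s\not\perp f}c(s)$ for some $x,y$. The characteristic function of $V_1\setminus f^\perp$ satisfies (\ref{equ:eigen}) and gives a form $\Theta^f$ of weight $64$. Its divisor misses the boundary curve of $\tilde f$, so $y=0$.

For $\Phi_{124}$, which is semi-invariant under all reflections, $(\rho,\alpha)=1$ for all simple roots $\alpha$ of $E$. The primitive isotropic vector in the chamber is the null root of $\widetilde E_8$, of height $30$. Since $f^\perp$ contains $240$ vectors of $V_1$, we get $x=30/240$.

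(ii) The $g_i$ form a basis of $V$. As $\Orth(E)\to\Orth(V)$ is onto, they lift to isotropic vectors with $(\tilde g_i,\tilde g_j)=1$ for $i\neq j$. The vectors $\tilde g_{i+1}-\tilde g_i$ and $\frac13\sum\tilde g_i-\tilde g_8-\tilde g_9-\tilde g_{10}$ form a system of simple roots of $E$. The last one is positive on the open cone spanned by the $\tilde g_i$. So the only mirrors meeting this cone are those of the roots $\tilde g_i-\tilde g_j$.

Hence the cone lies in a single Weyl chamber of $\Theta_{c_l}$, whose Weyl vector satisfies $(\rho_l,\tilde g_i)=\ord_{g_i}\Theta_{c_l}$. If the $\rho_l$ are affinely independent, then different monomials of the same degree in the $\Theta_{c_l}$ have different leading exponents.
\end{proof}

\begin{definition}
A holomorphic modular form $G\ne0$ of weight $6m$ is \emph{admissible} of degree $m$ for $\Gamma$ if $\ord_vG\ge m$ for all $v\in\cR(\Gamma)\cup V_0$. Its \emph{excess} at $v\neq0$ is $\ord_vG-m$ for these $v$ and $\ord_vG$ for the others. We denote by $\cE(\Gamma)$ the set of $v$ at which some admissible form has positive excess.
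\end{definition}

\begin{proposition}\label{prop:criterion}
Let $\tO\subset\Gamma\subset\Orth^+(N)$.
\begin{itemize}
\item[\rm(i)] If there are $k+1$ algebraically independent admissible forms of the same degree, then $\kappa(\Gamma\backslash\cD_N)\ge k$.
\item[\rm(ii)] Assume $\cE(\Gamma)\neq\emptyset$. Let $F$ be a meromorphic modular form with poles only on the $\cH_s$ and with $\ord_vF\ge0$ for all $v\notin\cE(\Gamma)$. If $F$ has weight $0$, then every $v$ with $\ord_vF>0$ lies in $\cE(\Gamma)$. If $F$ has negative weight, then $\Gamma\backslash\cD_N$ is of general type.
\end{itemize}
\end{proposition}
\begin{proof}
We have $-1\in\Gamma$. By \cite[Theorem 2]{GHS} and \cite[Appendix]{Ma} there is a projective toroidal compactification with canonical singularities and without branch divisors at infinity. So for even $m$ a $\Gamma$-invariant form of weight $10m$ gives an $m$-canonical form on a smooth model, provided it vanishes to order $m$ along (\ref{equ:ram}) and along all boundary divisors.

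We claim that $\Phi_4^mG$ has these vanishing orders if $G$ is admissible of degree $m$. This is clear for (\ref{equ:ram}). A boundary divisor over the first cusp, or over the curve through it, is given by a vector $y\in E\setminus\{0\}$ in the closed positive cone. Such a $y$ is a sum of primitive isotropic vectors of that cone \cite[Lemma 2.12]{KL}. Hence $(\lambda,y)\ge m$ for every exponent $\lambda$ of $G$.

The other boundary divisors lie over the second cusp or the second curve. These lie in the closure of $\cH_{-2}$, so $\Phi_4$ vanishes there. In $N^\vee(2)\cong2U\oplus D_8(-1)$ the second cusp is given by a summand $U$. Its translations therefore lie in the stable orthogonal group of this lattice, on which the character of $\Phi_4$ is trivial \cite[proof of Lemma 5.4]{GH}. So the order of $\Phi_4$ is a positive integer, and the claim follows.

(i) Replace the given forms $G$ by even powers, so that the characters are trivial. The elementary symmetric functions in the translates of $\Phi_4^mG$ under $\Gamma/\tO$ are pluricanonical forms. Thus the $\Phi_4^mG$ are integral over the canonical ring.

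(ii) A product $G$ of admissible forms has positive excess on all of $\cE(\Gamma)$. For large $n$ the form $G'=G^nF$ is holomorphic and satisfies the vanishing conditions for the degree of $G^n$. If $F$ has weight $0$, then $G'$ is admissible, which gives the first assertion. If $F$ has weight $-w<0$, then $G'^{\,k}F'$ is admissible for every holomorphic form $F'\ne0$ of weight $kw$, and we apply (i).
\end{proof}

Let $f\in V_0$. The space $f^\perp/f\cong E_8/2E_8$ can be written as an orthogonal sum of four anisotropic planes. The $12$ non-zero vectors of these planes have $24$ preimages in $V_1$. We call such a set $\Sigma$ of $24$ vectors a \emph{frame} with \emph{radical} $f$.

An orthogonal sum of two anisotropic planes has just six vectors with $q=1$. Therefore two orthogonal anisotropic planes in $f^\perp/f$ belong to a unique frame. This frame contains every vector of $V_1\cap f^\perp$ orthogonal to both.

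\begin{lemma}\label{lem:frame}
For every frame $\Sigma$ with radical $f$ there is a modular form $\Psi_\Sigma$ of weight $6$ with divisor $\sum_{s\in\Sigma}\cH_s$. For $g\in V_0$ we have
\[
\ord_g\Psi_\Sigma=\begin{cases}
3/2 & \text{if } g\not\perp f,\\
3-n/2 & \text{if $g\perp f$ and $g$ has $n$ non-zero components in $f^\perp/f$.}
\end{cases}
\]
Here $n\in\{0,2,4\}$. In particular $\Psi_\Sigma$ is admissible of degree $1$ if $\cR(\Gamma)\subset\Sigma$.
\end{lemma}
\begin{proof}
If $v\not\perp f$, then $v$ is orthogonal to $12$ vectors of $\Sigma$. If $v\perp f$ has $n$ non-zero components, then it is orthogonal to $24-4n$ of them, and $q(v)\equiv n$. This gives (\ref{equ:eigen}) for the characteristic function of $\Sigma$. The orders follow from Lemma \ref{lem:orders}.
\end{proof}

By \cite[Theorem 5.1]{GH} we have $\kappa(\Gamma\backslash\cD_N)=-\infty$ if $|\cR(\Gamma)|\ge25$. This bound cannot be lowered.

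\begin{corollary}\label{cor:sharp}
There is a group $\Gamma$ with $|\cR(\Gamma)|=24$ and $\kappa(\Gamma\backslash\cD_N)=0$.
\end{corollary}
\begin{proof}
Let $\Gamma/\tO$ be generated by the transvections in a frame $\Sigma$. It fixes $f$ and preserves the four planes, so $\cR(\Gamma)=\Sigma$ and $\kappa\ge0$. An $m$-canonical form has weight $10m$ and is divisible by $(\Phi_4\Psi_\Sigma)^m$, so it is a constant multiple of this form.
\end{proof}

\section{Nets of conics and cubic surfaces}\label{sec:nets}

A \emph{net} is a symmetric $3\times3$ matrix $M$ of linear forms on $\PP^2$. It assigns a conic $M_p$ to every $p\in\PP^2$, and its discriminant is the cubic $C_M=\{\det M=0\}$. For two general nets
\[
X=\{(x:y)\in\PP^5\mid M_p(x)=M'_p(y)\text{ for all }p\in\PP^2\}
\]
is a K3 surface. Its quotient $S$ by $(x:y)\mapsto(x:-y)$ is an Enriques surface, and the coordinates $x$ are the sections of a line bundle $L$ with $L^2=4$ and $L^\perp\cong D_9(-1)$. The general Enriques surface arises in this way, see \cite{Cos}, \cite{Ver}, \cite{Cas}.

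Let $p_1,\dots,p_n$, $n\le 6$, be among the nine points of $C_M\cap C_{M'}$. We choose lines $\ell_i\subset M_{p_i}$ and $\ell'_i\subset M'_{p_i}$. The space $\ell_i(x)=\ell_i'(y)=0$ lies on the rank $4$ quadric given by $p_i$ and cuts out an invariant elliptic quartic on $X$. Its image is a curve $F_i\subset S$ with $F_i^2=0$ and $L.F_i=2$.

The isotropic classes of degree $2$ are $L/2\pm e_i$, with $e_i$ the standard basis of $D_9\otimes\QQ$. Each such pair determines its quadric, so we may write $F_i=L/2+e_i$. Comparing determinants we find
\begin{equation}\label{equ:lambda}
\Lambda_n:=\langle L,F_1,\dots,F_n\rangle=D_{9-n}^\perp\subset\Num(S),\qquad D_3=A_3 .
\end{equation}
Let $n=5$ or $6$ and suppose that $R$ contains $D_{9-n}$. By Lemma \ref{lem:lattice} we may assume $h=aL+\sum b_iF_i\in\Lambda_n$. This expression defines a line bundle on $S$, which is ample because the general $S$ has no nodal curves. Thus the space of data $(M,M',p_i,\ell_i,\ell'_i)$ dominates $\Mhat$.

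We use the following classical facts \cite[\S3.2, \S4.1]{Dol2}. A smooth cubic is the discriminant of exactly three nets up to congruence. At a smooth point of $C_M$ the conic $M_p$ has rank $2$. If $C_M$ is smooth, then the components of these conics form a connected \'etale double cover of $C_M$, which is a cubic in the dual plane.

\begin{proposition}\label{prop:unirational}
If $R$ contains $D_4$, then $\Mhat$ is unirational.
\end{proposition}
\begin{proof}
Take five points $p_i$, no three collinear, and five lines $\ell_i$, no three concurrent. We claim that the $15$ linear conditions $\ell_i\subset M_{p_i}$ on the $18$ coefficients of $M$ are independent. A dependence is a relation $\sum p_i\otimes v_i=0$, where $v_i$ is a symmetric bilinear form on the space of linear forms with $\ell_i$ in its kernel. Applying the equation of the line $p_4p_5$ and evaluating at $(\ell_2,\ell_3)$ gives $v_1(\ell_2,\ell_3)=0$. In the same way $v_1(\ell_2,\ell_4)=v_1(\ell_3,\ell_4)=0$. Since $\ell_2,\ell_3,\ell_4$ are pairwise independent modulo $\ell_1$, we get $v_1=0$. By symmetry all $v_i$ vanish.

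So the triples $(p,\ell,M)$ form a vector bundle $\cV$ of rank $3$. It contains those given by five general points on a smooth discriminant. The fibre square of $\cV$ over $(\PP^2)^5$ is rational of dimension $10+2\cdot13=36$. Its general point has two distinct smooth discriminants. Hence its map to the $36$-dimensional space of pairs of nets is generically finite, and therefore dominant.
\end{proof}

We now turn to $n=6$. Let $P$ be the variety of ordered sextuples of points of $\PP^2$, possibly infinitely near, whose blow-up is a weak del Pezzo surface with at most one $-2$-curve. Up to closed subsets of codimension at least $2$ it is the blow-up of $(\PP^2)^6$ along the diagonals $p_i=p_j$. It is smooth and simply connected.

The free quotient $B=P/\PGL_3$ is the moduli space of marked cubic surfaces with at most one node. The group $W(E_6)$ acts on $B$ and permutes the $36$ nodal divisors $D_\alpha$, which are indexed by the pairs $\pm\alpha$ of roots \cite{DO}, \cite{CGL}. We write $D_{ij}$ for the divisor $p_i=p_j$.

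\begin{proposition}\label{prop:Y}
The data $(M,M',p_i,\ell_i,\ell'_i)$ with $n=6$, up to projective equivalence, are birationally parametrized by a smooth irreducible tenfold $Y$ with a morphism $\pi\colon Y\to B$ such that
\[
\omega_Y=\pi^*\omega_B^{-1},\qquad H^0(Y,\omega_Y^m)=H^0(B,\omega_B^{-m}).
\]
The general fibre of $\pi$ is open in $T\times T$, where $T$ is an irreducible normal projective threefold with $K_T=0$.
\end{proposition}
\begin{proof}
Let $\SL_3$ act by congruence on the space $\PP^{17}$ of nets. If $\det M\equiv0$, then the conics have a common singular point or a common line, so $M$ is unstable. Hence $\det\colon\PP^{17}/\!/\SL_3\to\PP^9$ is a finite morphism.

Let $\cU\subset\PP^{17}$ be the set where $C_M$ is irreducible with at most a node. There the cokernel of $M$ is a torsion free sheaf of rank one on $C_M$, so its automorphisms are scalars. Thus $\PGL_3$ acts freely on $\cU$, with a smooth quotient $\cN$. The map $\cN\to\PP^9$ is \'etale over the smooth cubics, each of which has three preimages. Let $\xi$ be the pullback of $\cO_{\PP^9}(1)$ to $\cN$. On $\cU$ the bundles $\xi$ and $\omega_\cN$ become $\cO(3)$ and $\cO(-18)$. Since $\PGL_3$ has no characters, $\omega_\cN=\xi^{-6}$.

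Let $\cT$ be the variety of tuples $([M],p_i,\ell_i)$ where $[M]\in\cN$, the $p_i$ are six smooth points of $C_M$ which define a point of $P$, and $\ell_i\subset M_{p_i}$. If $p_i=p_j$, the infinitely near point is given by the tangent to $C_M$. The variety $\cT$ is irreducible, and it is \'etale over the smooth part of the sixth fibre power of the family of discriminants. This family has relative dualizing sheaf $\xi$. So $\cT$ is smooth and
\[
\omega_\cT=\xi^{-6}\otimes\xi^6=\cO_\cT .
\]

The cubics through the six points form a $\PP^3$-bundle over $P$, and the general cubic in each fibre is smooth. Those which are reducible, cuspidal or singular at some $p_i$ have codimension $2$ in the general fibre. So they have codimension at least $2$ in the bundle, and $\cT$ is finite over their complement.

Let $\overline\cT$ be the normalization of the bundle in $\cT$. The proper map $\overline\cT\to P$ is smooth at the general point of each component of each fibre. Its Stein factorization is therefore \'etale over $P$, and hence trivial. So the general fibre $T$ is irreducible and normal, with $K_T=0$.

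Finally let $\cY\subset\cT\times_P\cT$ be the open set where at least one of the two cubics is smooth. It is smooth and irreducible, it is flat and surjective over $P$, and $\omega_\cY$ is the pullback of $\omega_P^{-1}$. Its general fibre has complement of codimension at least $2$ in $T\times T$, so it carries only constant functions. We put $Y=\cY/\PGL_3$.
\end{proof}

The sections of $\omega_B^{-m}$ are the $\SL_3$-invariant polynomials of degree $m\cdot 3$ in each $p_i$ which vanish to order $m$ along all diagonals. We write $(ijk)=\det(p_i,p_j,p_k)$. Let $Q$ be the invariant, of degree $2$ in each point, which vanishes when the six points lie on a conic. For a root subsystem $R'\subset E_6$ we put
\[
\cC(R')=\bigoplus_{m\ge0}H^0\Bigl(B,\ \omega_B^{-m}\bigl(-m\textstyle\sum_{\pm\alpha\in R'}D_\alpha\bigr)\Bigr).
\]

\begin{lemma}\label{lem:invariants}
{\rm(i)} If $A_2$ corresponds to $D_{12},D_{13},D_{23}$, then $\cC(A_2)$ is generated by $(123)(456)Q$.

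{\rm(ii)} We have $\cC(A_3)=\CC$.

{\rm(iii)} The rings $\cC(2A_1)$ and $\cC(3A_1)$ have transcendence degree at most $3$ and $2$ respectively.
\end{lemma}
\begin{proof}
Each of these subsystems is unique up to $W(E_6)$.

(i) As a function of $p_1$, an element of degree $m$ defines a curve of degree $3m$ with multiplicities at least $2m,2m,m,m,m$ at $p_2,\dots,p_6$. By B\'ezout's theorem it is divisible by $(123)^mQ^m$. The quotient is an invariant of $p_4,p_5,p_6$, and so a multiple of $(456)^m$.

(ii) By (i) an element of degree $m>0$ is a constant multiple of both $((123)(456)Q)^m$ and $((124)(356)Q)^m$.

(iii) For $2A_1$ we take the divisors $\{Q=0\}$ and $D_{12}$. An element of degree $m$ is $Q^mG$, where $G$ has degree $m$ in each point. Since $Q$ vanishes simply along the diagonals, $G$ vanishes to order $m$ along $p_1=p_2$. So it depends on $p_1,p_2$ only through $p_1\wedge p_2$. A line and four points have two moduli. For $3A_1$ we add $D_{34}$, and two lines and two points have one modulus.
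\end{proof}

\section{Moduli spaces of intermediate and negative Kodaira dimension}\label{sec:intermediate}

In this section $R$ contains $A_3$, so that we may take $h\in\Lambda_6$. We obtain a dominant, generically finite map $\mu\colon Y\dashrightarrow\Mhat$. By Proposition \ref{prop:Y} it embeds the canonical ring of $\Mhat$ in $\cC(\emptyset)$. We identify the system $A_5=\{F_i-F_j\}$ with the subsystem of $E_6$ given by the divisors $D_{ij}$.

\begin{lemma}\label{lem:upper}
If $h$ is orthogonal to a subsystem $R'\subset A_5$, then $\mu^*$ embeds the canonical ring of $\Mhat$ in $\cC(R')$.
\end{lemma}
\begin{proof}
If $h=aL+\sum b_iF_i$ is orthogonal to $F_i-F_j$, then $b_i=b_j$. So $\mu$ is invariant under the involution of $Y$ which exchanges the indices $i$ and $j$. This involution fixes pointwise the divisor $p_i=p_j$, $\ell_i=\ell_j$, $\ell'_i=\ell'_j$. The pullback of an $m$-canonical form therefore vanishes to order $m$ along it. The divisor dominates $D_{ij}$, and $\pi$ is smooth at its general point.
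\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}\,{\rm(ii)} and Theorem \ref{theo:iitaka}]
The bound $\kappa\le\dim B=4$ holds in all cases. By Lemma \ref{lem:lattice} a subsystem $A_3+R'$ with $R'=2A_1$, $3A_1$ or $A_2$ can be moved so that $R'\subset A_5$. Lemmas \ref{lem:invariants} and \ref{lem:upper} then give the other upper bounds. Every $R$ in (ii) is contained in $A_3+2A_2+A_1$, whose image in $V$ lies in a frame. Hence $\kappa\ge0$.

Let $R=A_3$. The stabilizer $W(A_3)$ of $h$ acts trivially on $\Lambda_6$. So a general numerically polarized surface $(S,h)$ determines the classes $L,F_1,\dots,F_6$. These determine the net of quadrics through $X$ and its six points $p_i$. We thus obtain a map
\[
\beta\colon\cM(A_3)\dashrightarrow B
\]
through which $\pi$ factors. Its general fibre is dominated by $T\times T$, and in particular it is irreducible.

Let $f\in V_0$ span the radical of the subspace generated by $\bar A_3$. For each partition $ijk|lmn$ of the six indices there is a unique frame $\Sigma_{ijk}$ with radical $f$ which contains $\bar A_3$ and the classes of $F_i-F_j$ and $F_j-F_k$. It also contains the classes of $F_l-F_m$ and $F_m-F_n$, and the class $s_0$ of $F_1+\dots+F_6$. We denote its modular form by $\Psi_{ijk}$.

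A power of $\Phi_4\Psi_{ijk}$ is a pluricanonical form on the corresponding quotient $\cM(A_3+A_2)$ of $\cM(A_3)$. By Lemmas \ref{lem:invariants} and \ref{lem:upper} its pullback to $Y$ is proportional to the same power of $(ijk)(lmn)Q$. After rescaling we therefore have on $\cD_N$
\begin{equation}\label{equ:coble}
\frac{\Psi_{ijk}}{\Psi_{123}}=\beta^*\,\frac{(ijk)(lmn)}{(123)(456)} .
\end{equation}
In particular these ten forms have the same character on $\tO$.

By Witt's theorem we can realize $\bar R$ for $R=A_3+kA_1$, $k\le3$, by adding to $\bar A_3$ the first $k$ of the classes $s_0$, $F_1-F_2$, $F_3-F_4$. We now apply Proposition \ref{prop:criterion}.
\begin{itemize}
\item For $k\le1$ all ten forms are admissible. The products $(ijk)(lmn)$ define Coble's map $B\dashrightarrow\PP^4$ of degree $2$ \cite{DO}. So $\kappa\ge4$.
\item For $k=2$ the four forms $\Psi_{12j}$ are admissible. If $p_3,\dots,p_6$ are fixed, their ratios determine the line $p_1p_2$. So $\kappa\ge2$.
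\item For $k=3$ the forms $\Psi_{125}$ and $\Psi_{126}$ are admissible. So $\kappa\ge1$.
\end{itemize}
Finally, for $R=A_3$ all pluricanonical maps of either moduli space factor through its map to $B$. This map has irreducible general fibre and $\kappa=\dim B$, so it is the Iitaka fibration.
\end{proof}

\begin{lemma}\label{lem:horizontal}
If $s\in V_1$ is not orthogonal to $f$, then $\ord_s$ is trivial on $\beta^*\CC(B)$.
\end{lemma}
\begin{proof}
Let $\cE=\cE(\Gamma_h^+)$ for $R=A_3$. We first note that $V_0\subset\cE$. By Lemma \ref{lem:frame} a vector $g\in V_0$ with $\ord_g\Psi_{123}=1$ is a sum $a+w$ with $a\in\bar A_3$ and $w\in V_1\cap\bar A_3^\perp$. The form of a frame containing $\bar A_3$ and $w$ has order $2$ at $g$.

The isometries which fix $f$ and act trivially on $f^\perp/f$ preserve $\bar A_3$, and they are transitive on $V_1\setminus f^\perp$. So if $s\in\cE$, then all of this set lies in $\cE$. Proposition \ref{prop:criterion}, applied to $1/\Theta^f$, would make $\cM(A_3)$ of general type, which it is not. Hence $s\notin\cE$.

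In particular no non-zero form which is a homogeneous polynomial in the $\Psi_{ijk}$ vanishes on $\cH_s$. So $\ord_s$ is trivial on the field generated by the functions (\ref{equ:coble}), over which $\beta^*\CC(B)$ is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}\,{\rm(iii)}]
The case $D_4$ is Proposition \ref{prop:unirational}. The case $2A_3$ follows from Lemmas \ref{lem:lattice}, \ref{lem:invariants} and \ref{lem:upper}.

Let $R\supset A_4\supset A_3$, and let $s$ be the class of the fourth simple root. Then $s\not\perp f$. A general point of $\cH_s$ gives a semi-polarized surface with one nodal curve $C$ of degree $0$ \cite[Remark 3.3]{GH}. The local monodromy around the image of $\cH_s$ in $\Mh$ is the Picard--Lefschetz reflection $x\mapsto x+(x.C)C$ of $H^2(S,\ZZ)$. It fixes both lifts of $h$. So the double cover $\Mhat$ extends without ramification over the general point of this divisor.

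Suppose that $\Mhat$ has a non-zero pluricanonical form. Multiplying it by its conjugate and taking a power, we obtain a rational $m$-canonical form on $\Mh$ which is regular along the image of $\cH_s$ and whose pullback to $Y$ is regular. By Proposition \ref{prop:Y} it is given by $\beta^*u\cdot(\Phi_4\Psi_{123})^m$ for some $u\in\CC(B)^*$. Since $\cD_N\to\Mh$ is ramified along $\cH_s$, this modular form vanishes on $\cH_s$. As $s\notin\Sigma_{123}$, this contradicts Lemma \ref{lem:horizontal}.
\end{proof}

\section{Moduli spaces of general type}\label{sec:general}

It remains to prove parts (i) and (iv) of Theorem \ref{theo:main}. By section \ref{sec:lattices} it is enough to treat the maximal root systems in each part.

\begin{proposition}\label{prop:2A2A1}
The variety $\cM(2A_2+A_1)$ is of general type. The varieties $\cM(2A_2+3A_1)$ and $\cM(3A_2+A_1)$ have Kodaira dimension at least $2$.
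\end{proposition}
\begin{proof}
We write $V=V'\oplus V''$. Here $V'$ is the orthogonal sum of two anisotropic planes, with non-zero vectors $a_i$ and $b_i$, $i\in\ZZ/3\ZZ$. The space $V''$ consists of the even subsets $I\subset\{1,\dots,8\}$ modulo complements, with $q(I)=|I|/2$.

For $R=2A_2+A_1$ we take $\bar R=\{a_i,b_i,78\}$. Every pair $d\subset\{1,\dots,6\}$ gives a frame $\Sigma_d\supset\bar R$ with radical $d\cup78$. It consists of the $a_i,b_i$, their translates by the radical, and the $12$ pairs contained in $d\cup78$ or in its complement.

Consider the ten isotropic vectors $g_0=1237$ and, for $j=4,5,6$,
\begin{gather*}
g_{1j}=a_{j+1}+b_{j-1}+23j7,\qquad g_{2j}=a_{j-1}+b_{j+1}+13j7,\\
g_{3j}=a_j+b_j+123j .
\end{gather*}
They are pairwise non-orthogonal. Indeed, for $g_{ij}$ and $g_{kl}$ with $i\ne k$ and $j\ne l$ the $V'$-components have product $1$ and the subsets meet in two elements. For all other pairs the $V'$-components are orthogonal and the subsets meet in three elements.

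The only sums of two of these vectors which lie in some $\Sigma_d$ are $g_{1j}+g_{2l}$ with $j\ne l$, and then $d=3n$ with $\{j,l,n\}=\{4,5,6\}$. So Lemma \ref{lem:orders}\,(ii) applies to the twelve pairs $d\ne34,35,36$.

The following table lists the numbers $2\ord_g\Psi_{\Sigma_d}-3$, computed from Lemma \ref{lem:frame}. Here $n\in\{4,5,6\}$, the $\varepsilon_n$ are the unit vectors of $\QQ^3$ and $\one$ is their sum.
\[
\begin{array}{c|cccc}
d & g_0 & (g_{1j})_j & (g_{2j})_j & (g_{3j})_j\\ \hline
12 & 0 & -\one & -\one & -\one\\
13 & 0 & -\one & 0 & -\one\\
23 & 0 & 0 & -\one & -\one\\
456\setminus n & 0 & \varepsilon_n-\one & \varepsilon_n-\one & \varepsilon_n\\
1n & 1 & -\varepsilon_n & \varepsilon_n-\one & -\varepsilon_n\\
2n & 1 & \varepsilon_n-\one & -\varepsilon_n & -\varepsilon_n
\end{array}
\]
We claim that the differences of these twelve vectors span $\QQ^{10}$. Varying $n$ gives $(0,u,u,u)$, $(0,-u,u,-u)$ and $(0,u,-u,-u)$ for all $u$ with coordinate sum $0$. These span a space of dimension $6$. The first three rows give $(0,\one,0,0)$ and $(0,0,\one,0)$. The quotient by all these vectors is described by the first entry and the sum of the last three entries. There we find the affinely independent points $(0,-3)$, $(0,1)$ and $(1,-1)$. This proves the claim, so there are eleven algebraically independent admissible forms.

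For $2A_2+3A_1$ we add the pairs $12$ and $34$ to $\bar R$ and use $d=12,34,56$. The ratio of the forms for $12$ and $56$ is non-constant and has order $0$ at $g_0$, while the form for $34$ has larger order there. So the three forms are algebraically independent. For $3A_2+A_1$ we add $12,13,23$ and use $d=45,46,56$, whose rows are affinely independent.
\end{proof}

In the last case we need an admissible form which is a difference of two Borcherds products.

\begin{proposition}\label{prop:A24A1}
The variety $\cM(A_2+4A_1)$ is of general type.
\end{proposition}
\begin{proof}
Let $\bar R=A\cup\{r_1,\dots,r_4\}$ with $A=\{a_1,a_2,a_3\}$, and let $\cE=\cE(\Gamma^+_h)$. By the \emph{type} of a vector $w\in V_1\cap A^\perp$ we mean the number of $r_i$ not orthogonal to it. The vectors of type $0$ are the $r_i$ and the $r_i+r_j+r_k$. Every $g\in V_0$ either lies in $A^\perp$ or is a sum $a+w$ with $a\in A$ and $w\in V_1\cap A^\perp$. We call $g$ \emph{exceptional} if it is such a sum with $w$ of type $4$.

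\emph{Step 1.} Let $w$ be of type $2$, not orthogonal to $r_i$ and $r_j$. Modulo $r_i+r_j$ the planes $\langle A\rangle$ and $\langle r_i,w\rangle$ determine a frame, which contains $\bar R$ and $w$. The forms of these frames are admissible. Hence $\cE$ contains all vectors of type $2$, all $r_i+r_j+r_k$ and all $a+r_i+r_j$.

By Lemma \ref{lem:frame} it also contains every non-exceptional $g\in V_0$. Indeed, if $g\in A^\perp$, then all these forms have order at least $3/2$ at $g$. If $g=a+w$ with $w$ of type $1$, $2$ or $3$, then $g$ is not orthogonal to some radical $r_i+r_j$. If $w$ has type $0$, then it lies in one of the frames, and the corresponding form has order $2$ at $g$.

\emph{Step 2.} Put $f=r_1+r_2+r_3+r_4$. By Witt's theorem we can identify $A\cup(A+f)$ and $r_1,r_2,r_3$ with $\bar A_3$ and the classes $s_0$, $F_1-F_2$, $F_3-F_4$ of section \ref{sec:intermediate}. Then $r_4\equiv F_5-F_6$ modulo $f$. Let $\Psi_+$ and $\Psi_-$ be the forms $\Psi_{125}$ and $\Psi_{126}$. Each of their frames consists of $A$, $A+f$, the $r_i$ and $r_i+f$ with $i\le3$, and twelve vectors of type $2$. Both forms have order $1$ at every exceptional vector.

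The transvection in $r_4$ exchanges the two frames. So the reflection in a component of $\cH_{r_4}$ takes $u=\Psi_+/\Psi_-$ to a constant multiple of $1/u$. Hence $u$ is a constant $\zeta\ne0$ on this component. By (\ref{equ:coble}) the function $u$ is $\tO$-invariant, so
\[
G=\Psi_+-\zeta\Psi_-
\]
is a modular form which vanishes on all of $\cH_{r_4}$. It is admissible, and it shows that $A+f\subset\cE$.

The function $G/\Psi_+=1-\zeta/u$ can have negative order only at vectors of type $2$ and at non-exceptional vectors of $V_0$. It has positive order at $r_4$. By Proposition \ref{prop:criterion} we get $r_4\in\cE$, and by symmetry all $r_i$ lie in $\cE$.

\emph{Step 3.} Now all vectors of the frame of $\Psi_+$ outside $A$ lie in $\cE$. Let $a+w$ be exceptional. Then $w\perp f$, so there is a frame $\Sigma$ with radical $f$ containing $A$ and $w$. The function $\Psi_\Sigma/\Psi_+$ has non-negative order outside $\cE$, and it has order $1$ at $a+w$. Hence $V_0\subset\cE$.

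\emph{Step 4.} Let $\Pi_j=\langle a_j,r_1,\dots,r_4\rangle$. The form
\[
\Psi_+\big/\,\Theta_{\Pi_1}\Theta_{\Pi_2}\Theta_{\Pi_3}
\]
has weight $-6$. It has poles only on the $\cH_s$ with $s$ of type $0$ or $s=a+r_i+r_j$, and all these lie in $\cE$. Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\end{document}
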